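\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ud}{ud}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[Descent sets of cyclic signed permutations]{Descent sets of cyclic signed permutations:\\ a short proof by insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that there is a map from the cyclic signed permutations in $B_{n+1}$ to $B_n$ that preserves descents at $0,1,\dots,n-1$ and is bijective on each of the two parity classes. We give a short, self-contained, bijective proof. Cycles and ordinary permutations can both be grown by inserting one letter at a time, and at each step exactly one insertion on one side matches the descent set on the other. The signs are then left where they are. Along the way we reprove Elizalde's theorem for unsigned cycles. The resulting map also preserves the sign in each of the first $n$ positions and the Coxeter descents of type $D$.
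\end{abstract}

\maketitle

\section{Introduction}

Let $[n]=\{1,\dots,n\}$, and let $C_n\subseteq S_n$ be the set of $n$-cycles. A \emph{signed permutation} $\pi\in B_n$ is given by a sequence of integers $[\pi(1),\dots,\pi(n)]$ whose absolute values form a permutation $|\pi|\in S_n$. It lies in $D_n$ if it has an even number of negative entries, and it is \emph{cyclic} if $|\pi|\in C_n$. Write $C^B_n$ for the set of cyclic signed permutations, and $C^D_n=C^B_n\cap D_n$. With the convention $\pi(0)=0$, the descent set of $\pi\in B_n$ is
\[
\Des(\pi)=\{\,i\in\{0,\dots,n-1\}:\pi(i)>\pi(i+1)\,\}.
\]

\begin{theorem}[Liu {\cite[Theorem 1.2]{Liu}}]\label{main}
For every $n\ge1$ there is a map $\Phi:C^B_{n+1}\to B_n$ such that
\begin{enumerate}
\item[(a)] $\Des(\pi)\cap\{0,\dots,n-1\}=\Des(\Phi(\pi))$ for all $\pi\in C^B_{n+1}$;
\item[(b)] the restrictions of $\Phi$ to $C^D_{n+1}$ and to $C^B_{n+1}\setminus C^D_{n+1}$ are both bijections onto $B_n$.
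\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
The unsigned version, a bijection $C_{n+1}\to S_n$ preserving descents in $[n-1]$, is due to Elizalde \cite{Eli}. His bijection cuts the cycle at its left-to-right maxima and then repairs the descent set by a sequence of switches, whose analysis is long. He also gave a non-bijective proof, using the necklace theorem of Gessel and Reutenauer \cite{GR} and inclusion--exclusion. A later derivation by Elizalde and Troyka \cite{ET} also rests on \cite{GR}.

To our knowledge, Liu's is the only previous proof of Theorem~\ref{main}. It extends the switching algorithm to signed cycles, maintains eight properties through its nested loops, analyzes a second algorithm for the inverse, and corrects the descent at $0$ separately. This takes more than thirty intermediate statements.

\subsection*{What is new}
We prove Theorem~\ref{main} with a different, explicit map. The whole proof is Section~\ref{sec:proof}: two elementary lemmas, an induction, and a formula for the signs. It uses no outside result. In particular, Elizalde's theorem is proved here, without switches, necklaces or inclusion--exclusion. The map also has further properties, given in Section~\ref{sec:more}.

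The ingredients have the following precedents.
\begin{itemize}
\item The way we grow cycles (Lemma~\ref{grow}) is the mirror image of a construction of Kucherov, T\'othm\'er\'esz and Vialette \cite[Section 5]{KTV}, who follow Sch\"urmann and Stoye \cite{SS}. They use it, in counting suffix arrays, to obtain the Eulerian recurrence for the \emph{number} of descents.
\item When the inserted letter is the largest, Lemma~\ref{insert} is the branching rule of the graph of zigzag diagrams; see Gnedin and Olshanski \cite{GO}. That the inserted letter does not matter is the one-letter case of Stanley's theorem on descent sets of shuffles; see \cite{GZ}.
\item Liu \cite[Appendix B]{Liu} extends Elizalde's bijection to colored permutations by leaving the colors in place, for a notion of descent that differs from the one in Theorem~\ref{main}.
\end{itemize}
We add two observations. First, the growth of cycles controls the whole descent \emph{set}, and the descent sets force a bijection at each step. Second, leaving the signs in place works for the descents of Theorem~\ref{main} too, so no signed algorithm is needed.

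\section{The proof}\label{sec:proof}

A \emph{word} is a nonempty finite sequence $u=u_1\cdots u_m$ of distinct numbers. Its \emph{up-down string} $\ud(u)$ consists of $m-1$ arrows: the $i$th is $\up$ if $u_i<u_{i+1}$ and $\dn$ if $u_i>u_{i+1}$. An \emph{extension} of a string of arrows is a string obtained from it by inserting one arrow anywhere.

\begin{lemma}\label{insert}
Let $n\ge2$, let $u=u_1\cdots u_{n-1}$ be a word, and let $x$ be a number not in $u$. The $n$ strings
\[
\ud(u_1\cdots u_{p-1}\,x\,u_p\cdots u_{n-1}),\qquad p\in[n],
\]
are exactly the extensions of $\ud(u)$, each occurring once.
\end{lemma}

\begin{proof}
\emph{Each is an extension.} This is clear if $x$ is placed at an end. If $x$ is placed between $a$ and $b$, the arrow of $ab$ is replaced by the two arrows of $axb$. By transitivity, at least one of these equals the old arrow.

\emph{They are distinct.} Suppose $p<q$ give the same string. Looking at positions $p,\dots,q$, we get
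\[
\ud(x\,u_p\cdots u_{q-1})=\ud(u_p\cdots u_{q-1}\,x).
\]
This says that each step of the sequence $x,u_p,\dots,u_{q-1},x$ goes in the same direction as the next. But a strictly monotone sequence cannot return to its start.

\emph{There are at most $n$ extensions.} Sliding the inserted arrow to the right past equal arrows does not change the result. So we may assume that it is inserted at the end (two choices), or just before one of the $n-2$ old arrows and opposite to it (one choice each).
\end{proof}

For $\pi\in C_{n+1}$, let $w(\pi)=\pi(1)\cdots\pi(n)$ be its one-line notation without the last entry.

\begin{lemma}\label{grow}
For $n\ge2$ there is a bijection $C_n\times[n]\to C_{n+1}$, $(\rho,p)\mapsto\rho_p$, such that $w(\rho_p)$ has the same up-down string as the word obtained by inserting $\rho(n)$ into $w(\rho)$ at position $p$.
\end{lemma}

\begin{proof}
Put $i'=i$ for $i<p$ and $i'=i+1$ for $i\ge p$; in particular $n'=n+1$. In cycle notation, write
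\[
\rho=(n,a_1,\dots,a_{n-1})\qquad\text{and set}\qquad
\rho_p=(n+1,\,p,\,a_1',\dots,a_{n-1}').
\]
Every $\pi\in C_{n+1}$ arises exactly once: take $p=\pi(n+1)$, delete $p$ from the cycle, and undo the relabelling. By construction, $\rho_p(p)=\rho(n)'$ and $\rho_p(i')=\rho(i)'$ for $i<n$. Hence
\[
w(\rho_p)=\rho(1)'\cdots\rho(p-1)'\;\rho(n)'\;\rho(p)'\cdots\rho(n-1)'.
\]
Since $i\mapsto i'$ is increasing, removing the primes does not change the up-down string.
\end{proof}

\begin{proposition}[Elizalde's theorem]\label{typeA}
For every $n\ge1$ there is a bijection $\varphi_n:C_{n+1}\to S_n$ such that $\ud(\varphi_n(\pi))=\ud(w(\pi))$ for all $\pi\in C_{n+1}$.
\end{proposition}

\begin{proof}
For $n=1$, both sets have one element and both strings are empty. Let $n\ge2$, and suppose $\varphi_{n-1}$ has been constructed. For $\rho\in C_n$, put $\sigma=\varphi_{n-1}(\rho)$ and $d=\ud(\sigma)=\ud(w(\rho))$.

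By Lemmas~\ref{insert} and~\ref{grow}, the words $w(\rho_1),\dots,w(\rho_n)$ have as their strings the extensions of $d$, each once. By Lemma~\ref{insert}, so do the $n$ permutations obtained by inserting the letter $n$ into $\sigma$. Define $\varphi_n(\rho_p)$ to be the one among these permutations that has the same string as $w(\rho_p)$.

Thus $\varphi_n$ maps $\{\rho_1,\dots,\rho_n\}$ bijectively onto the set of insertions of $n$ into $\varphi_{n-1}(\rho)$. As $\rho$ runs over $C_n$, the former sets partition $C_{n+1}$ and the latter partition $S_n$. So $\varphi_n$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An element $\pi\in C^B_{n+1}$ consists of a cycle $|\pi|\in C_{n+1}$ and arbitrary signs $\varepsilon_1,\dots,\varepsilon_{n+1}\in\{\pm1\}$, where $\pi(i)=\varepsilon_i|\pi(i)|$. Define
\begin{equation}\label{Phi}
\Phi(\pi)=[\varepsilon_1\sigma(1),\dots,\varepsilon_n\sigma(n)],
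\qquad\text{where }\sigma=\varphi_n(|\pi|).
\end{equation}

(a) Each of $\pi$ and $\Phi(\pi)$ has a descent at $0$ exactly when $\varepsilon_1=-1$. Now let $1\le i\le n-1$. The sign of $\pi(i)-\pi(i+1)$ is $\varepsilon_i$ if $|\pi(i)|>|\pi(i+1)|$, and is $-\varepsilon_{i+1}$ otherwise. The same rule applies to $\Phi(\pi)$, with the same signs. By Proposition~\ref{typeA}, $|\pi(i)|>|\pi(i+1)|$ if and only if $\sigma(i)>\sigma(i+1)$. So $i\in\Des(\pi)$ if and only if $i\in\Des(\Phi(\pi))$.

(b) Since $\varphi_n$ is a bijection, prescribing $\Phi(\pi)\in B_n$ amounts to prescribing $|\pi|$ and $\varepsilon_1,\dots,\varepsilon_n$. So every element of $B_n$ has exactly two preimages, which differ only in $\varepsilon_{n+1}$. Exactly one of them has an even number of negative entries.
\end{proof}

\section{An example and further properties}\label{sec:more}

Nothing in this section is needed for Theorem~\ref{main}.

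\subsection*{Computing the map}
In Lemma~\ref{grow}, the letter last inserted into $w(\pi)$ is the one in position $\pi(n+1)=\pi^{-n}(n+1)$. Unwinding the induction therefore gives the following rule for $\varphi_n(\pi)$. Reveal the entries of $w(\pi)$ one at a time, in positions
\[
\pi^{-1}(n+1),\ \pi^{-2}(n+1),\ \dots,\ \pi^{-n}(n+1).
\]
Alongside, build a permutation by inserting $1,2,\dots,n$ in turn, each in the unique place that makes its up-down string equal to that of the revealed subword.

For example, take $\pi=[2,5,-6,-1,-3,7,-4]$, with $\Des(\pi)=\{2,4,6\}$. Then $|\pi|$ is the cycle $(7,4,1,2,5,3,6)$, and we reveal positions $6,3,5,2,1,4$:
\[
\begin{array}{c|l|l|l}
\text{position}&\text{revealed subword}&\text{string}&\text{permutation}\\ \hline
6&7&&1\\
3&67&\up&12\\
5&637&\dn\up&312\\
2&5637&\up\dn\up&3412\\
1&25637&\up\up\dn\up&34512\\
4&256137&\up\up\dn\up\up&345126
\end{array}
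\]
Restoring the signs gives $\Phi(\pi)=[3,4,-5,-1,-2,6]$, with descent set $\{2,4\}$.

\subsection*{Signs and type $D$ descents}
For a signed permutation $\pi$ with at least two entries, define $\Des_D(\pi)$ like $\Des(\pi)$, but with the convention $\pi(0)=-\pi(2)$. On $D_n$ this is the Coxeter descent set of type $D$ \cite[Section 8.2]{BB}. Theorem~\ref{main} uses type $B$ descents even on $D_{n+1}$; our map handles both kinds at once.

\begin{corollary}
Let $\Phi$ be the map \eqref{Phi}, and let $\pi\in C^B_{n+1}$.
\begin{enumerate}
\item[(i)] For each $i\in[n]$, the entries $\pi(i)$ and $\Phi(\pi)(i)$ have the same sign.
\item[(ii)] If $n\ge2$, then $\Des_D(\pi)\cap\{0,\dots,n-1\}=\Des_D(\Phi(\pi))$.
\end{enumerate}
Consequently, for $n\ge2$ and $I\subseteq\{0,\dots,n-1\}$,
\[
\#\{\pi\in C^D_{n+1}:\Des_D(\pi)\setminus\{n\}=I\}
=2\,\#\{\tau\in D_n:\Des_D(\tau)=I\}.
\]
\end{corollary}

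\begin{proof}
Part (i) holds by definition. For (ii), only position $0$ is new. The sign of $\pi(1)+\pi(2)$ is that of the summand with larger absolute value, and $\Phi$ preserves both signs and the comparison of the absolute values.

By (ii) and Theorem~\ref{main}(b), the left side of the identity counts the $\tau\in B_n$ with $\Des_D(\tau)=I$. Changing the sign of the entry $\pm1$ exchanges $D_n$ with $B_n\setminus D_n$. It preserves $\Des_D$, because that entry has the smaller absolute value in every comparison that involves it.
\end{proof}

\subsection*{Comparison with the earlier maps}
Liu's map does not satisfy (i): in \cite[Section 3.3]{Liu} it sends $[5,-6,4,8,7,-9,2,-1,3]$ to $[4,-1,5,8,7,-6,3,2]$. On the other hand, it restricts on unsigned cycles to Elizalde's particular bijection, a feature that is not part of Theorem~\ref{main}. Our $\varphi_n$ is a different bijection: $\varphi_4(34251)=3412$, whereas Elizalde's gives $1324$ \cite[Table 1]{Eli}. Formula \eqref{Phi} works with any bijection satisfying Proposition~\ref{typeA}, so substituting Elizalde's gives a map that extends his and still satisfies (a), (b), (i) and (ii).

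\end{document}
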